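\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\eps}{\varepsilon}

\title{The optimal removal lemma for the $3$-graph with four vertices and two edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gishboliner and Tomon showed that the $3$-graph $D_2$ with four vertices and two edges satisfies both an induced removal lemma and an Erd\H{o}s--Hajnal theorem with polynomial bounds. We determine the optimal bound in the removal lemma up to a constant factor: it is $\delta=\Theta(\eps^3)$. We also show that the Erd\H{o}s--Hajnal exponent of $D_2$ lies between $1/5$ and $1/4$, improving both known bounds. The lower bound extends to every uniformity, which answers a question of Gishboliner and Tomon.
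\end{abstract}

\section{Introduction}

A removal lemma says that a structure with few copies of a pattern is close to one with no copies. The prototype is the triangle removal lemma of Ruzsa and Szemer\'edi \cite{RSz}. An induced version is due to Alon, Fischer, Krivelevich and Szegedy \cite{AFKS} for graphs, and to R\"odl and Schacht \cite{RS} for $k$-uniform hypergraphs ($k$-graphs). For each $k$-graph $F$ and $\eps>0$, it supplies $\delta>0$ such that in an $n$-vertex $k$-graph with at most $\delta n^{v(F)}$ induced copies of $F$, some $\eps n^k$ edge changes leave no such copy.

The general proofs give very small values of $\delta$, so one would like to know when $\delta$ is polynomial in $\eps$. Alon and Shapira \cite{AS} ruled this out for all $k\ge3$ and all $F$ with more than $k$ vertices, with one possible exception: the $3$-graph $D_2$ with four vertices and two edges. Gishboliner and Tomon \cite{GT} proved that $D_2$ is indeed an exception. Their argument goes through the removal lemma for cographs of Alon and Fox \cite{AF}, and gives a large unspecified exponent. Our main result determines the true order of $\delta$.

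\begin{theorem}\label{thm:removal}
There are constants $c,C>0$ such that the following hold whenever $0<\eps<c$ and $n\ge C/\eps^2$.
\begin{enumerate}
\item Every $n$-vertex $3$-graph with at most $c\eps^3n^4$ induced copies of $D_2$ can be made induced $D_2$-free by at most $\eps n^3$ edge changes.
\item Some $n$-vertex $3$-graph with at most $C\eps^3n^4$ induced copies of $D_2$ cannot be made induced $D_2$-free by at most $\eps n^3$ edge changes.
\end{enumerate}
\end{theorem}

The hypergraph $D_2$ is also exceptional for the Erd\H{o}s--Hajnal problem \cite{EH}. A set of vertices is \emph{homogeneous} if it is a clique or an independent set. Let $h(n)$ be the largest integer such that every induced $D_2$-free $3$-graph on $n$ vertices has a homogeneous set of that size. It was shown in \cite{GT} that $h(n)\ge n^c$, where the proof gives a positive constant $c<1/200$. Axenovich, Brada\v{c}, Gishboliner, Mubayi and Weber \cite{ABGMW} proved that $h(n)=O(n^{1/3}\log^{4/3}n)$, and that $1/3$ is the correct exponent if four vertices are also forbidden to span three edges. We improve both exponents, although we do not close the gap.

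\begin{theorem}\label{thm:EH}
We have $h(n)=\Omega(n^{1/5})$ and $h(n)=O(n^{1/4}\log^{5/4}n)$.
\end{theorem}

Call a $k$-graph \emph{admissible} if every $k+1$ vertices span $0$, $1$, $k$ or $k+1$ edges. For $k=3$ this means induced $D_2$-free. Gishboliner and Tomon \cite[Section 5]{GT} asked whether admissible $k$-graphs have homogeneous sets of polynomial size for every $k$. The lower bound in Theorem \ref{thm:EH} is a special case of the following positive answer.

\begin{theorem}\label{thm:k}
For $k\ge3$, every admissible $k$-graph on $n$ vertices has a homogeneous set of size $\Omega_k(n^{1/(2k-1)})$.
\end{theorem}

After fixing notation and sketching the arguments, we develop the tools for the removal lemma in Section \ref{sect:lemmas}. Theorem \ref{thm:removal} is proved in Section \ref{sect:removal}, and Theorems \ref{thm:EH} and \ref{thm:k} in Section \ref{sect:EH}.

\subsection{Notation and preliminaries}

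Edges of a hypergraph are called \emph{red} and non-edges \emph{blue}. Admissibility is symmetric in the two colours. Logarithms are to base $2$.

Let $H$ be a $3$-graph with vertex set $V$. A \emph{copy} always means an induced copy of $D_2$. We write $D(H)$ for the number of copies in $H$, and $D(S)$ for the number of copies containing a set $S$. A set $S$ is \emph{$A$-clean} if $A\cup S$ contains no copy, and \emph{$A$-dirty} otherwise. We often use the \emph{majority rule}: if four vertices do not form a copy, and three of their triples do not all have the same colour, then the fourth triple has the majority colour of these three.

Following \cite{GT}, $H$ is a \emph{cohypergraph} if it has one vertex, or if $V$ can be split into two nonempty sets which induce cohypergraphs, so that all triples meeting both sets have the same colour. By induction, a cohypergraph contains no copy.

A \emph{layering} of $H$ is an ordered partition $V_1,\dots,V_r$ of $V$ in which each part is given a colour. An \emph{error} is a triple which is not contained in a part, and whose colour differs from that of the first part it meets. If we recolour all errors and turn each $H[V_i]$ into a cohypergraph, then $H$ becomes a cohypergraph.

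\subsection{Outline of the proofs}

As in \cite{AF,GT}, we prove the removal lemma by recursive partitioning. The main step is to find, in a $3$-graph with $\eps^3n^4$ copies, a layering with $O(\eps n^3)$ errors whose parts have size at most $(1-c)n$. The errors in the recursion then form a geometric series.

A typical pair of vertices splits the other vertices into two classes and defines an almost acyclic orientation between them. This gives a layering with few errors (Lemma \ref{lem:pivot}), but one of its parts may be too large. If this happens for every typical pair, we choose the pair so that almost all vertices of the large part have small degree in one colour. We then break up that part by a different argument (Lemma \ref{lem:sparse}). Blow-ups of projective planes show that the resulting bound is sharp.

For the results on homogeneous sets, we give an exact recursive description of admissible $k$-graphs (Lemma \ref{lem:structure}). It drives both the lower bound and the construction.

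\section{The Main Lemmas}\label{sect:lemmas}

Throughout this section, $H$ is a $3$-graph on a set $V$ of $n$ vertices, and
\begin{equation}\label{eq:setup}
n^{-1/2}\le\eps\le\eps_0,\qquad D(H)\le\eps^3n^4,\qquad s=\lceil\eps n\rceil,
\end{equation}
where $\eps_0$ is a sufficiently small absolute constant.

Given a pair $P=\{a,b\}$, called a \emph{pivot}, give each vertex $v\notin P$ the colour of $abv$. For vertices $u,v$ of different colours, write $u\to v$ if $auv$ has the colour of $u$. This orients the complete bipartite graph between the red and the blue vertices.

\begin{lemma}\label{lem:rules}
The following hold for distinct vertices of a $P$-clean set $S\subseteq V\setminus P$.
\begin{enumerate}
\item If $u,v$ have different colours, then $auv$ and $buv$ have the same colour.
\item If $u\to v,w$, or if $u\to v\to w$, then $uvw$ has the colour of $u$.
\item If $u\to z$ and $z\to v,w$, then $uvw$ has the colour of $u$.
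\item There is no directed $4$-cycle in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $abuv$ is not a copy, Item 1 holds. For the same reason, if $u,v$ have the same colour, then at least one of $auv,buv$ has that colour.

In Item 2, exactly one pair among $u,v,w$ is monochromatic. Exchanging $a$ and $b$ does not affect the arcs in $S$, so we may assume that this pair forms with $a$ a triple of its own colour. Then exactly two of $auv,auw,avw$ have the colour of $u$, and the majority rule applies. In Item 3, by Item 2, the triples $uzv$ and $uzw$ have the colour of $u$ while $zvw$ does not, so the majority rule applies again. Finally, by Item 2, a directed $4$-cycle would span two triples of each colour.
\end{proof}

\begin{lemma}\label{lem:CS}
Let $\mathcal F\subseteq V\times\binom V2$, and let $\mu$ be the number of $(u,u',Q)$ with $u\ne u'$ and $(u,Q),(u',Q)\in\mathcal F$. Then $|\mathcal F|\le n^2+n\sqrt\mu$.
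\end{lemma}
\begin{proof}
The Cauchy--Schwarz inequality gives $|\mathcal F|^2\le n^2(|\mathcal F|+\mu)$.
\end{proof}

The next lemma shows that a bipartite tournament with few directed $4$-cycles has almost nested in-neighbourhoods $N^-(x)$. Fox and Sudakov \cite{FS} proved a related statement for directed triangles in tournaments. We need the nested sets to be generated by actual vertices.

\begin{lemma}\label{lem:chain}
Consider an orientation of the complete bipartite graph between disjoint sets $R,B\subseteq V$. Suppose that each $x\in R$ lies in at most $f(x)$ directed $4$-cycles, and let $F=\sum_{x\in R}f(x)$. Then there are $z_1,\dots,z_r\in R$ with $\sum_if(z_i)\le F/s$, and indices $0\le i(x)\le r$ for $x\in R$, such that the sets $A_i=N^-(z_1)\cup\dots\cup N^-(z_i)$ satisfy
\[
\sum_{x\in R}|N^-(x)\,\triangle\,A_{i(x)}|=O(sn+F/s^2).
\]
\end{lemma}
\begin{proof}
List $R$ as $x_1,x_2,\dots$ in non-decreasing order of $\eta(x)=|N^-(x)|$. Cut the list into consecutive groups of size $s$, the last of which may be incomplete. From each complete group take a \emph{candidate} minimising $f$. Let $z_1$ be the first candidate, and let $z_{i+1}$ be the first candidate with in-degree at least $\eta(z_i)+s$, for as long as one exists. Then $\sum_if(z_i)\le F/s$. Let $i(x)$ be the number of $i$ with $\eta(z_i)\le\eta(x)$.

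Fix $x$ and $i\le i(x)$, and put $g_i=|N^-(z_i)\setminus N^-(x)|$. If $x\neq z_i$, then exactly $g_i\big(g_i+\eta(x)-\eta(z_i)\big)$ directed $4$-cycles pass through both $x$ and $z_i$. The second factor is at least $s$, unless $i=i(x)$ and $g_i<s$. Hence
\[
\sum_x|A_{i(x)}\setminus N^-(x)|\le sn+\frac1s\sum_if(z_i)\le sn+F/s^2.
\]
For $j>2s$, consider the candidate $x'$ in the group preceding that of $x_j$. Some $z_i$ satisfies $\eta(x')-s<\eta(z_i)\le\eta(x')$, so $|A_{i(x_j)}|\ge\eta(x_{j-2s})-s$. By telescoping, $\sum_x(\eta(x)-|A_{i(x)}|)\le3sn$. Now use the identity $|N\triangle A|=|N|-|A|+2|A\setminus N|$.
\end{proof}

Call a pair $P$ \emph{$K$-typical} if at most $K\eps^3n^4$ four-element subsets of $V\setminus P$ are $P$-dirty. In this case only $O(K\eps^3n^3)$ triples in $V\setminus P$ are $P$-dirty.

\begin{lemma}\label{lem:pivot}
If $P$ is $K$-typical, then $H$ has a layering with $O_K(\eps n^3)$ errors in which the union of the red parts is $\{v:P\cup\{v\}\text{ is a red triple}\}$.
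\end{lemma}
\begin{proof}
In this proof implied constants may depend on $K$. Let $R$ and $B$ be the sets of red and blue vertices for the pivot $P$. By Item 4 of Lemma \ref{lem:rules}, we may apply Lemma \ref{lem:chain} with $f(x)$ the number of $P$-dirty $4$-sets in $V\setminus P$ containing $x$. This gives
\begin{equation}\label{eq:chain}
\sum_if(z_i)=O(\eps^2n^3),\qquad\sum_{x\in R}|N^-(x)\triangle A_{i(x)}|=O(\eps n^2).
\end{equation}
Partition $B$ into the sets $B_i=A_i\setminus A_{i-1}$ for $1\le i\le r$, and $B_{r+1}=B\setminus A_r$.

We first show that only $O(\eps n^3)$ red triples in $B$ are not contained in a part. If $uvw$ is red, $u\in B_i$, and $v,w$ lie in later parts, then $u\to z_i\to v,w$. So $\{z_i,u,v,w\}$ is $P$-dirty by Item 3 of Lemma \ref{lem:rules}. By \eqref{eq:chain} there are $O(\eps^2n^3)$ triples of this first kind. The remaining triples correspond to the family $\mathcal F$ of all $(u,Q)$ such that $Q$ lies in one part, $u$ lies in a later part, and $Q\cup\{u\}$ is red. For distinct $(u,Q),(u',Q)\in\mathcal F$, the set $Q\cup\{u,u'\}$ is a copy or contains a red triple of the first kind. Thus Lemma \ref{lem:CS} applies with $\mu=O(\eps^2n^4)$, and $|\mathcal F|=O(\eps n^3)$.

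Exchanging the colours, we obtain a partition of $R$ into sets $R_j$ such that only $O(\eps n^3)$ blue triples in $R$ are not contained in a part. Moreover, the sets $N^-(y)$, $y\in B$, are approximated by unions of these parts, with total error $O(\eps n^2)$. Equivalently, there are sets $C_j\subseteq B$ with
\[
\sum_j\sum_{x\in R_j}|N^-(x)\triangle C_j|=O(\eps n^2).
\]
Choose $i_j$ to minimise $|A_{i_j}\triangle C_j|$. Then for $x\in R_j$,
\[
|N^-(x)\triangle A_{i_j}|\le2|N^-(x)\triangle C_j|+|N^-(x)\triangle A_{i(x)}|.
\]
Insert each $R_j$ into the sequence $B_1,\dots,B_{r+1}$, after exactly $i_j$ of its terms. All but $O(\eps n^2)$ arcs now point forward. Colour the parts $R_j$ red and the parts $B_i$ blue, discard empty parts, and append the vertices of $P$ as blue singletons.

We have already counted the errors inside $R$ and inside $B$. There are $O(\eps n^3)$ triples which meet $P$, contain a backward arc, or are $P$-dirty. By Item 2 of Lemma \ref{lem:rules}, any other error is a triple $uvw$ with $v,w\to u$ which has the colour of $u$. If $uvw$ and $u'vw$ are two such triples, then $\{u,u',v,w\}$ is $P$-dirty. Indeed, otherwise $vuu'$ and $wuu'$ would have the colour of $v$, and we would have a copy. So Lemma \ref{lem:CS} bounds the number of these errors by $O(\eps n^3)$ as well.
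\end{proof}

We turn to the sparse case. After discarding some red triples, we take a remaining one whose neighbourhood $X$ is largest, and cut $X$ off. The point is that a red triple crossing this cut tends to produce either many copies or a triple with a larger neighbourhood.

\begin{lemma}\label{lem:sparse}
Suppose that every vertex of $W_0\subseteq V$ lies in at most $n^2/100$ red triples. Then $W_0$ has a partition into parts of size at most $0.9n$ such that only $O(\eps n^3)$ red triples in $W_0$ are not contained in a part.
\end{lemma}
\begin{proof}
Put $\lambda=\eps^2n$. We maintain a set $W$, initially $W_0$, and label each red triple in $W$ as \emph{live} or \emph{dead}. At first all are live. For a pair $P\subseteq W$, let $N(P)$ be the set of $z\in W$ which form a red triple with $P$. For a red triple $T\subseteq W$, let $N(T)$ be the union of $N(P)$ over the three pairs $P\subset T$, and note that $T\subseteq N(T)$. The numbers $D(S)$ always refer to the whole of $H$.

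Whenever a set $S$ with $1\le|S|\le3$ lies in exactly $\ell\ge1$ live triples, we kill all of them if
\begin{enumerate}
\item[(a)] $\ell<D(S)/\lambda$, or
\item[(b)] $|S|=2$ and $\ell<s$, or
\item[(c)] $|S|=2$ and $\ell<|N(S)|/6$.
\end{enumerate}
When no rule applies and live triples remain, we perform a \emph{cut}: we choose a live triple $T$ maximising $|N(T)|$, make $N(T)$ a part, and remove it from $W$. When no live triple remains, we split $W$ into singletons and stop.

Let $\kappa$ be the number of triples ever killed. Each set $S$ is used at most once. So rules (a) and (b) kill at most $14D(H)/\lambda+sn^2=O(\eps n^3)$ triples. An application of (c) kills at most a fifth as many triples as there are dead triples containing $S$, so (c) kills at most $3\kappa/5$ triples. Therefore $\kappa=O(\eps n^3)$.

Now fix one cut, and write $X=N(T)$, $Y=W\setminus X$ and $m=|X|$. Every pair $P$ in a live triple satisfies $|N(P)|\le m$. Rule (b) gives $m\ge s$, so
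\begin{equation}\label{eq:parameters}
1\le\lambda\le\eps m,\qquad\lambda n\le s^2\le sm.
\end{equation}
By rule (a), for all pairs $P\subset T$ and vertices $v\in T$,
\begin{equation}\label{eq:T}
D(T)\le\lambda,\qquad D(P)\le\lambda|N(P)|\le\lambda m,\qquad D(\{v\})\le\lambda mn.
\end{equation}
Any two vertices of $N(P)$ form a copy with $P$ or a red triple with a vertex of $P$. Hence $\binom{|N(P)|}2\le\lambda|N(P)|+n^2/50$, and $|N(P)|\le n/5+2\lambda+1\le0.3n$. This shows that $m\le0.9n$.

Let $d_X$ and $D_X$ be the numbers of dead triples and of copies, respectively, which lie in $W$ and meet $X$. We will show that the number of live triples meeting both $X$ and $Y$ is
\begin{equation}\label{eq:cut}
O(\eps mn^2+d_X+D_X/\lambda).
\end{equation}
This proves the lemma. Indeed, a red triple which is not contained in a part is either killed or counted in \eqref{eq:cut} for some cut. Over all cuts, $m$, $d_X$ and $D_X$ sum to at most $n$, $\kappa$ and $D(H)$.

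Let $Z\subseteq X$ consist of $T$ and the vertices of $W$ which form a copy with $T$. Then $|Z|\le\lambda+3\le4\eps m$, so we may ignore the triples meeting $Z$. Put $X'=X\setminus Z$. Each $x\in X'$ belongs to $N(P)$ for at least two pairs $P\subset T$, while each $y\in Y$ belongs to none of these sets.

For $x\in X'$ and $y\in Y$, write $x\to y$ if $vxy$ is red for some $v\in T$, and $y\to x$ otherwise. If $\{x,y\}$ is $T$-clean, then the three triples $vxy$, $v\in T$, have the same colour, by Item 1 of Lemma \ref{lem:rules} for two pivots. So the arc agrees with the one defined by any pivot $P\subset T$ with $x\in N(P)$. Any two vertices of $X'$ have such a pivot in common. Consequently,
\begin{equation}\label{eq:rule}
\text{Item 2 of Lemma \ref{lem:rules} holds for all $T$-clean triples in $X'\cup Y$,}
\end{equation}
where the vertices of $X'$ are red and those of $Y$ are blue.

Next we claim that
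\begin{equation}\label{eq:dirty}
\big|\{(x,y,z)\in X'\times Y\times W:\{x,y,z\}\text{ is $T$-dirty}\}\big|=O(\lambda mn).
\end{equation}
A copy in $T\cup\{x,y,z\}$ has one, two or three vertices in $T$, and in the last case its fourth vertex is $z$. By \eqref{eq:T}, these cases contribute $O(\lambda mn)$, $O(\lambda m\cdot n)$ and $O(\lambda\cdot mn)$. This proves \eqref{eq:dirty}.

Call $(x,y)\in X'\times Y$ \emph{noisy} if $\{x,y,z\}$ is $T$-dirty for more than $s$ vertices $z\in W$. By \eqref{eq:parameters} and \eqref{eq:dirty} there are $O(sm)$ noisy pairs. Call an arc $x\to y$ from $X'$ to $Y$ \emph{strong} if $(x,y)$ is not noisy and $x$ has more than $2s$ out-neighbours. All but $O(sm)$ arcs from $X'$ to $Y$ are strong.

\begin{claim}\label{claim:strong}
Let $x\to y$ be a strong arc.
\begin{enumerate}
\item If $y\to x'$ and $(x',y)$ is not noisy, then $xx'y$ is not live.
\item If $a,b\in T$ are distinct, then $abx$ is not live.
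\end{enumerate}
\end{claim}
\begin{proof}
Let $X^+$ consist of $X$ and the out-neighbours of $x$, so that $|X^+|>m+2s$. Suppose that the triple $T'$ in question is live. We show that $N(T')$ contains all but at most $2s$ vertices of $X^+$, contrary to the choice of $T$.

For Item 1, take $z\in X^+\setminus T'$ such that $\{x,y,z\}$ and $\{x',y,z\}$ are $T$-clean. In particular $z\notin Z\setminus T$. If $z\in T$, then $xyz$ is red because $x\to y$. If $x\to z$ or $y\to z$, then $xyz$ is red by \eqref{eq:rule}. Otherwise $z\to y\to x'$, and $x'yz$ is red by \eqref{eq:rule}. In each case $z\in N(T')$.

For Item 2, take $z\in X^+\setminus T'$ such that $\{x,y,z\}$ is $T$-clean. If $z\in T$ then $abz$ is red, and if $x\to z$ then $axz$ is red. Otherwise $z\in X'$. If $z\to y$, then $ayz,byz$ are red and $aby$ is blue, so $abz$ is red. If $y\to z$, then $xyz,axy$ are red and $ayz$ is blue, so $axz$ is red. Again $z\in N(T')$.
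\end{proof}

\begin{claim}\label{claim:arcs}
There are $O(sm+d_X/m)$ arcs from $X'$ to $Y$.
\end{claim}
\begin{proof}
Choose $P\subset T$ with $|N(P)|\ge m/3$, and let $L$ be the set of $x'\in X'$ for which $P\cup\{x'\}$ is live. By rule (c), $|L|\ge m/18-|Z|\ge m/20$. No strong arc starts in $L$, by Item 2 of Claim \ref{claim:strong}. So all but $O(sm)$ pairs $(x',y)\in L\times Y$ are not noisy and satisfy $y\to x'$. It follows that all but $O(s)$ vertices $y\in Y$ lie in at least $m/40$ such pairs.

The exceptional vertices receive $O(sm)$ arcs. Every other strong arc $x\to y$ extends to at least $m/40$ paths $x\to y\to x'$ as in Item 1 of Claim \ref{claim:strong}. For each of these paths, either $xx'y$ is $T$-dirty, or it is red by \eqref{eq:rule} and therefore dead. By \eqref{eq:dirty} there are $O(\lambda mn+d_X)$ such paths. As $\lambda n\le sm$, the claim follows.
\end{proof}

Each pair lies in at most $m$ live triples. So only $O(sm^2+d_X)=O(\eps mn^2+d_X)$ live triples contain an arc from $X'$ to $Y$. By \eqref{eq:rule} and \eqref{eq:dirty}, there are $O(\lambda mn)$ red triples $xx'y$ with $y\in Y$ and $y\to x,x'$. Both bounds are within \eqref{eq:cut}.

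It remains to bound the family $\mathcal F$ of all $(x,\{y,y'\})$ such that $x\in X'$, $y,y'\to x$, and $xyy'$ is live. Take distinct members $(x,\{y,y'\})$ and $(x',\{y,y'\})$. Either $xx'yy'$ is a copy, or one of $xx'y,xx'y'$ is red, say the former. In the latter case there are $O(\lambda mn)$ choices for $xx'y$, and then at most $m$ for $y'$, since $xyy'$ is live. Lemma \ref{lem:CS} gives
\[
|\mathcal F|=O\big(n^2+n\sqrt{D_X}+mn\sqrt{\lambda n}\big)=O(\eps mn^2+D_X/\lambda),
\]
where we used $n\sqrt{D_X}\le\lambda n^2+D_X/\lambda$ and \eqref{eq:parameters}. This proves \eqref{eq:cut}.
\end{proof}

We can now combine the two ways of partitioning $H$.

\begin{lemma}\label{lem:main}
There is an absolute constant $c>0$ such that $H$ has a layering with $O(\eps n^3)$ errors in which every part has size at most $(1-c)n$.
\end{lemma}
\begin{proof}
Let $c\le0.1$ be a small constant and put $K=15/c$. The average over all pairs $P$ of the number of $P$-dirty $4$-sets in $V\setminus P$ is at most $\binom62D(H)$. So all but $c\binom n2$ pairs are $K$-typical. We may assume that for each of them, the layering of Lemma \ref{lem:pivot} has a part of size more than $(1-c)n$.

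Give each pair the majority colour of the triples containing it, breaking ties arbitrarily. A typical pair lies in at most $cn$ triples of the other colour. Hence at most $cn^3$ triples contain pairs of both colours. The union of a red pair and a blue pair always contains such a triple, so the product of the numbers of red and blue pairs is $O(cn^4)$. By symmetry, we may assume that there are $O(cn^2)$ red pairs. In these two estimates the implied constants do not depend on $c$. Let $\mathcal P$ be the set of typical blue pairs.

Let $J$ be the set of vertices lying in more than $n^2/100$ red triples, and let $N(P)$ now denote the set of all vertices forming a red triple with $P$. Choose $P\in\mathcal P$ to minimise $|J\setminus N(P)|$. Take its layering, and let $U$ be the large part, which is blue. Let $\mathcal Q$ be the set of pairs of $\mathcal P$ contained in $U$. If $c$ is small enough, then all but $n^2/200$ pairs belong to $\mathcal Q$. So for each $v\in J$, the number $\rho(v)$ of $Q\in\mathcal Q$ with $v\in N(Q)$ is at least $n^2/200$.

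By the choice of $P$, we have $\sum_{v\in J}(|\mathcal Q|-\rho(v))\ge|\mathcal Q|\cdot|J\setminus N(P)|$. Rearranging,
\begin{equation}\label{eq:extremal}
\frac{n^2}{200}|J\setminus N(P)|\le\sum_{v\in J\setminus N(P)}\rho(v)\le\sum_{v\in J\cap N(P)}(|\mathcal Q|-\rho(v)).
\end{equation}
Each $v\in J\cap N(P)$ lies in a red part. If this part precedes $U$, then $|\mathcal Q|-\rho(v)$ of the triples $Q\cup\{v\}$, $Q\in\mathcal Q$, are errors. If it follows $U$, then $\rho(v)\ge|\mathcal Q|/100$ of them are. So the right side of \eqref{eq:extremal} is at most $100$ times the number of errors. We deduce that $|J\cap U|\le|J\setminus N(P)|=O(\eps n)$.

Split $J\cap U$ into singletons, partition $U\setminus J$ by Lemma \ref{lem:sparse}, and put all these sets in place of $U$ as blue parts. This creates $O(\eps n^3)$ new errors, and every part now has size at most $0.9n$.
\end{proof}

\section{Proof of Theorem \ref{thm:removal}}\label{sect:removal}

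Item 1 of Theorem \ref{thm:removal} is immediate from the following stronger statement.

\begin{theorem}\label{thm:cohyper}
There is a constant $C_1$ such that every $3$-graph $H$ on $n$ vertices can be turned into a cohypergraph by at most $C_1\big(D(H)^{1/3}n^{5/3}+n^{5/2}\big)$ edge changes.
\end{theorem}
\begin{proof}
Write $\phi(H)=D(H)^{1/3}n^{5/3}+n^{5/2}$. We use induction on $n$, the case $n=1$ being trivial. Put $\eps=\phi(H)/n^3$. For some absolute constant $C_0$, there is a layering $V_1,\dots,V_r$ with at most $C_0\phi(H)$ errors and with $|V_i|\le(1-c)n$ for all $i$. For $\eps\le\eps_0$ this is Lemma \ref{lem:main}, since \eqref{eq:setup} holds. For $\eps>\eps_0$ we take singletons.

By H\"older's inequality,
\[
\sum_i\phi(H[V_i])\le(1-c)n\sum_i\big(D(H[V_i])^{1/3}|V_i|^{2/3}+|V_i|^{3/2}\big)\le(1-c)\phi(H).
\]
Recolour the errors and apply the induction hypothesis to each part. With $C_1=C_0/c$, this takes at most $C_0\phi(H)+(1-c)C_1\phi(H)=C_1\phi(H)$ changes.
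\end{proof}

\begin{proof}[Proof of Item 2 of Theorem \ref{thm:removal}]
Let $q$ be a large prime and let $n\ge q^2+q+1$. Split $n$ vertices as evenly as possible into classes indexed by the points of a projective plane of order $q$. Define $H$ by making a triple red exactly when it lies in three distinct collinear classes. Four vertices from distinct classes span $0$, $1$ or $4$ edges. So every copy lies in three collinear classes, and
\[
D(H)=O\big(q^5(n/q^2)^4\big)=O(n^4/q^3).
\]

In a cohypergraph, the link graph of any vertex $v$ can be partitioned into a clique and an independent set. This follows by induction, because the vertices on the side not containing $v$ are all dominating or all isolated in the link. In particular, the link has a homogeneous set of size at least $(n-1)/2$.

In $H$, the link of $v$ consists of $q+1$ disjoint complete $q$-partite graphs, together with the isolated vertices of the class of $v$. It has $O(n^2/q)$ edges. By convexity, every set of at least $(n-1)/2$ vertices spans $\Omega(n^2/q)$ of these edges, as only $O(n^2/q^2)$ pairs lie within a class. Thus each link needs $\Omega(n^2/q)$ changes, and $H$ differs from every cohypergraph in $\Omega(n^3/q)$ triples.

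By Theorem \ref{thm:cohyper}, every induced $D_2$-free $3$-graph is within $C_1n^{5/2}$ changes of a cohypergraph. So at least $\Omega(n^3/q)-C_1n^{5/2}$ changes are needed to make $H$ induced $D_2$-free. It remains to choose $q$ between $c'/\eps$ and $2c'/\eps$, for a small constant $c'>0$.
\end{proof}

For $n=q^2+q+1$ this example contains no copy, so the term $n^{5/2}$ in Theorem \ref{thm:cohyper} is also necessary.

\section{Proofs of Theorems \ref{thm:EH} and \ref{thm:k}}\label{sect:EH}

A \emph{system of flats} on a set $U$ is a family of proper subsets, called \emph{flats}, such that every $(k-1)$-subset of $U$ lies in exactly one flat. Two flats thus share at most $k-2$ vertices. For $k=3$ the flats are the lines of a linear space. The following lemma extends the descriptions in \cite{ABGMW} of induced $D_2$-free $3$-graphs in which no four vertices span exactly three edges, or no four vertices span four edges.

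\begin{lemma}\label{lem:structure}
Let $k\ge3$. A $k$-graph on a set $U$ of at least $k$ vertices is admissible if and only if there is a system of flats on $U$ such that each flat induces an admissible $k$-graph, and all $k$-sets not contained in a flat have the same colour.
\end{lemma}
\begin{proof}
If a $(k+1)$-set is not contained in a flat, then at most one of its $k$-subsets is. This proves the ``if'' direction.

Now suppose that the $k$-graph is admissible. For a $(k-2)$-set $S$, let $L(S)$ be the graph on $U\setminus S$ of all $xy$ such that $S\cup\{x,y\}$ is red. The link of a $(k-3)$-set is an induced $D_2$-free $3$-graph, and by \cite[Lemma 2.1]{GT} the link graphs of such a $3$-graph have no induced four-vertex path. Hence every component of $L(S)$ has diameter at most $2$. Also, $L(S)$ or its complement is disconnected \cite{Seinsche}. Exchanging the colours if necessary, we assume that $L(S_0)$ is disconnected for some $S_0$.

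Call a $k$-set \emph{dependent} if it is red or lies in a $(k+1)$-set spanning exactly $k$ edges. By admissibility, $S\cup\{x,y\}$ is dependent if and only if $x,y$ are at distance at most $2$ in $L(S)$, that is, in the same component. For a $(k-1)$-set $I$, let $\ell(I)$ consist of $I$ and all $v$ such that $I\cup\{v\}$ is dependent. Then $\ell(S\cup\{x\})$ is the union of $S$ and the component of $x$ in $L(S)$.

It follows that $\ell(I)$ does not change when one element of $I$ is replaced by an element of $\ell(I)\setminus I$. Repeating this, $\ell(I')=\ell(I)$ for every $(k-1)$-set $I'\subseteq\ell(I)$. So the distinct sets $\ell(I)$ cover each $(k-1)$-set exactly once. None of them equals $U$, since $\ell(S_0\cup\{x\})\ne U$. Finally, every red $k$-set lies in one of them.
\end{proof}

To prove Theorem \ref{thm:k}, we join a homogeneous set inside a flat to one outside it. Each choice of a vertex rules out a few later choices, and we keep track of this by a game.

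\begin{proof}[Proof of Theorem \ref{thm:k}]
Let $H$ be admissible with $n\ge k$ vertices, and let $t-1$ be the size of its largest homogeneous set. For each set $U$ of at least $k$ vertices, fix a system of flats as in Lemma \ref{lem:structure}. The \emph{type} of $U$ is the colour of the $k$-sets not contained in a flat. Put
\[
M_j=k\binom t{k-1}-k\binom j{k-1}\quad(0\le j\le t),\qquad M=M_0+t,\qquad A=8Mt^{k-2}.
\]
In the game on $U$, a player builds a blue clique $S\subseteq U$ one vertex at a time. Before each move, an adversary forbids at most $M_{|S|}$ vertices for that move. Let $\alpha(U)$ be the largest size that the player can guarantee, and define $\omega(U)$ in the same way for red cliques. These numbers are monotone in $U$, less than $t$, and positive if $|U|\ge M$.

\begin{claim}\label{claim:extend}
Let $X$ be a flat of a set $U'\subseteq U$ of blue type. If the current blue clique $S$ lies in $U'\setminus X$, then the player can add $\alpha(X)$ more vertices.
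\end{claim}
\begin{proof}
She follows her strategy for the game on $X$. Suppose that she has added $S'\subseteq X$, and write $i=|S|$ and $j=|S'|$. For each $(k-1)$-set $I\subseteq S\cup S'$ meeting $S$, the flat of $U'$ through $I$ has at most $k-2$ vertices in $X$. She treats these vertices as forbidden too, which keeps all $k$-sets meeting $S$ blue. In total, at most $M_{i+j}+k\binom{i+j}{k-1}-k\binom j{k-1}=M_j$ vertices are forbidden, so her strategy applies.
\end{proof}

We prove by induction on $|U|$ that
\begin{equation}\label{eq:game}
|U|+3M\le A\,\alpha(U)\,\omega(U)\qquad\text{whenever }|U|\ge M.
\end{equation}
This implies $n\le At^2=O_k(t^{2k-1})$, as required. Let $U_0=U$ and let $U_{i+1}$ be a largest flat of $U_i$. Stop at the first $r$ for which one of the three cases below holds. Each earlier step removes fewer than $M$ vertices and leaves at least $M$. Thus $|U\setminus U_r|<3M$ and $|U_r|\ge M$.

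\emph{Case 1: $|U\setminus U_r|\ge2M$.} By symmetry, assume that the sets $U_i\setminus U_{i+1}$ with $i<r$ and $U_i$ of blue type have total size at least $M$. The player can make her first move in one of them, so $\alpha(U)\ge1+\alpha(U_r)$ by Claim \ref{claim:extend}. As $A\ge3M$, the induction hypothesis for $U_r$ gives \eqref{eq:game}.

\emph{Case 2: a largest flat $X$ of $U_r$ and $Y=U_r\setminus X$ both have size at least $M$.} Assume that $U_r$ has blue type. Playing first in $Y$ shows that $\alpha(U)\ge\alpha(Y)+\alpha(X)$. Hence
\[
|U|+3M\le(|X|+3M)+(|Y|+3M)\le A\big(\alpha(X)+\alpha(Y)\big)\omega(U)\le A\,\alpha(U)\,\omega(U).
\]

\emph{Case 3: all flats of $U_r$ have size less than $M$.} Assume again that $U_r$ has blue type. The player may add any new unforbidden vertex of $U_r$ which lies outside the flats through the $(k-1)$-subsets of $S$. Therefore $|U_r|\le M+\alpha(U)^{k-1}M\le2Mt^{k-2}\alpha(U)$, and $|U|+3M\le|U_r|+6M\le A\,\alpha(U)$.
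\end{proof}

For the upper bound we take a random subset of a projective plane and apply the Kleitman--Winston method \cite{KW}, as was done in \cite{ABGMW}. We also split each line at random, a device used by Mattheus and Verstraete \cite{MV} for Ramsey graphs. The red cliques then have bounded size, so we can afford to join many such hypergraphs. We use the following form of the method; see \cite{Samotij}.

\begin{lemma}\label{lem:KW}
Let $G$ be a graph on at most $\nu$ vertices, let $0<\beta\le1$, and let $r,R$ be positive integers with $R\ge e^{-\beta r}\nu$. Suppose that every set $A$ of at least $R$ vertices spans at least $\beta\binom{|A|}2$ edges. Then for $m\ge r$, the graph $G$ has at most $\binom\nu r\binom R{m-r}$ independent sets of size $m$.
\end{lemma}

\begin{lemma}\label{lem:construction}
There is a constant $C$ such that for every large prime $q$, some induced $D_2$-free $3$-graph on at least $\frac12q^{3/2}\log q$ vertices has no red clique of size $5$ and no blue clique of size $t=\lceil C\sqrt q\log^2q\rceil$.
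\end{lemma}
\begin{proof}
Take a projective plane of order $q$, with $\nu\le q^3$ points. Split each line into two sides, uniformly at random and independently of the other lines. Make a triple red if it lies on a line and meets both of its sides. Each line induces a cohypergraph, so the result is induced $D_2$-free by Lemma \ref{lem:structure}. A red clique lies on a line and has at most two points on each side.

Given a set $S$ of $t$ points, call a line \emph{rich} if it contains at least three of them. Let $I$ be the number of incidences between $S$ and the rich lines. Then $S$ is a blue clique with probability $\prod_{\ell\text{ rich}}2^{1-|S\cap\ell|}\le2^{-2I/3}$. By the union bound, we can fix the splittings so that $I<6t\log q$ for every blue clique $S$ of size $t$.

We now count these cliques. Each contains a set $S_0$ of $\lceil\sqrt q\rceil$ points, every one of which lies on at most $12\log q$ rich lines. Fix $S_0$ and the set of rich lines meeting it. There are $2^{O(\sqrt q\log^2q)}$ choices. Call the other lines meeting $S_0$ \emph{poor}. Let $G$ be the graph whose vertices are the points outside $S_0$ that lie on no poor line through two points of $S_0$, with two vertices adjacent if they lie on a poor line. Then $S\setminus S_0$ is an independent set of $G$.

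Let $A\subseteq V(G)$ with $|A|\ge R=\lceil30q\log q\rceil$. For each $z\in S_0$, at least $|A|/2$ points of $A$ lie on the at most $q+1$ poor lines through $z$. By convexity, these lines give at least $|A|^2/(10q)$ edges in $A$. Different points $z$ give different edges, by the choice of $V(G)$. So Lemma \ref{lem:KW} applies with $\beta=1/(5\sqrt q)$ and $r=\lceil15\sqrt q\log q\rceil$. Since $t\le R/2$, the number of blue cliques of size $t$ is at most $2^{O(\sqrt q\log^2q)}\binom Rt$.

Keep each point independently with probability $p=q^{-1/2}\log q$. The expected number of surviving blue cliques of size $t$ is at most $2^{O(\sqrt q\log^2q)}(eRp/t)^t$, which tends to $0$ if $C$ is large enough. With high probability, at least $\frac12q^{3/2}\log q$ points survive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EH}]
The lower bound is Theorem \ref{thm:k} with $k=3$. For the upper bound, place the $3$-graph of Lemma \ref{lem:construction} on each of $t$ disjoint sets, and colour all other triples red. Four vertices not contained in one of these sets span at least three red triples, so the result is induced $D_2$-free. It has $\Omega(q^2\log^3q)$ vertices. Its blue cliques have size less than $t$, and its red cliques have size at most $4t$. Given $n$, choose a prime $q=\Theta(n^{1/2}\log^{-3/2}n)$ for which there are at least $n$ vertices, and keep $n$ of them. Then $h(n)\le4t=O(n^{1/4}\log^{5/4}n)$.
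\end{proof}

\section{Concluding remarks}

The exponent of $h(n)$ remains open. For $k=3$, the bottleneck in the proof of Theorem \ref{thm:k} is Case 3, where we use only the greedy bound for a set with no three collinear points. This leads to a question in finite geometry. Is there a linear space on $N$ points, with lines of size $O(\sqrt N)$, in which every set of $N^{1/4+o(1)}$ points contains a collinear triple?

It would also be interesting to know whether Item 1 of Theorem \ref{thm:removal} holds for all $n$. For $n$ much smaller than $\eps^{-2}$, the resulting hypergraph can no longer be required to be a cohypergraph, as the projective plane shows.

\begin{thebibliography}{99}

\bibitem{AFKS} N. Alon, E. Fischer, M. Krivelevich and M. Szegedy, Efficient testing of large graphs, \emph{Combinatorica} 20 (2000), 451--476.

\bibitem{AF} N. Alon and J. Fox, Easily testable graph properties, \emph{Combin. Probab. Comput.} 24 (2015), 646--657.

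\bibitem{AS} N. Alon and A. Shapira, Linear equations, arithmetic progressions and hypergraph property testing, \emph{Theory Comput.} 1 (2005), 177--216.

\bibitem{ABGMW} M. Axenovich, D. Brada\v{c}, L. Gishboliner, D. Mubayi and L. Weber, Large cliques or cocliques in hypergraphs with forbidden order-size pairs, \emph{Combin. Probab. Comput.} 33 (2024); arXiv:2305.01531.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, Ramsey-type theorems, \emph{Discrete Appl. Math.} 25 (1989), 37--52.

\bibitem{FS} J. Fox and B. Sudakov, Unavoidable patterns, \emph{J. Combin. Theory Ser. A} 115 (2008), 1561--1569.

\bibitem{GT} L. Gishboliner and I. Tomon, On $3$-graphs with no four vertices spanning exactly two edges, arXiv:2109.04944.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without $4$-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{MV} S. Mattheus and J. Verstraete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024), 919--941.

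\bibitem{RS} V. R\"odl and M. Schacht, Generalizations of the removal lemma, \emph{Combinatorica} 29 (2009), 467--501.

\bibitem{RSz} I. Z. Ruzsa and E. Szemer\'edi, Triple systems with no six points carrying three triangles, \emph{Colloq. Math. Soc. J\'anos Bolyai} 18 (1978), 939--945.

\bibitem{Samotij} W. Samotij, Counting independent sets in graphs, \emph{European J. Combin.} 48 (2015), 5--18.

\bibitem{Seinsche} D. Seinsche, On a property of the class of $n$-colorable graphs, \emph{J. Combin. Theory Ser. B} 16 (1974), 191--193.

\end{thebibliography}
\end{document}
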